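\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand\EE{\mathbb E}
\newcommand\NN{\mathbb N}
\newcommand\RR{\mathbb R}
\newcommand\ZZ{\mathbb Z}
\newcommand\FF{\mathbb F}
\newcommand\II{\mathbb I}
\newcommand\MM{\mathbb M}
\newcommand\sA{\mathbb A}
\newcommand\cR{\mathcal R}
\newcommand\cL{\mathcal L}
\newcommand\cc{\curvearrowright}

\begin{document}
\title{Ergodic averages from measured equivalence relations:
a short proof of the Bowen--Nevo theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bowen and Nevo showed that integrating leafwise ergodic averages on a
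measured equivalence relation produces pointwise ergodic families on a
countable group. We prove their theorem by one application of dominated
convergence. No approximation by bounded functions is involved, $L^p$ and
$L\log L$ are treated together, and the convergence is uniform in the density
against which one integrates. We also derive their weak mixing criterion for
Maharam extensions directly from the definition of the ratio set, and remove
its hypothesis on the type of the action.
\end{abstract}

\section{Introduction}

\subsection{Pointwise ergodic families}

Throughout, $\Gamma$ is a countable group, probability spaces are standard,
functions are real valued, and $\II$ is $\NN$ or $\RR_{>0}$. Given a
probability-measure-preserving (pmp) action $\Gamma\cc(X,\mu)$ and probability
measures $\zeta=\{\zeta_i\}_{i\in\II}$ on $\Gamma$, put
\[
\pi_X(\zeta_i)f(x)=\sum_{\gamma\in\Gamma}\zeta_i(\gamma)f(\gamma^{-1}x),
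\qquad
\MM[f|\zeta]=\sup_{i\in\II}\pi_X(\zeta_i)|f|.
\]
We write $\EE[f|\Gamma]$ for the conditional expectation on the invariant
sets. The space $L\log L$ consists of the functions with
$\int|f|\log^+|f|<\infty$, and has the norm
\[
\|f\|_{L\log L}=\inf\Big\{s>0:\ \int\frac{|f|}{s}\log^+\frac{|f|}{s}\le1\Big\}.
\]
To treat all cases at once, set $\cL^p=L^p$ for $1<p<\infty$ and
$\cL^1=L\log L$.

\begin{defn}\label{def:families}
In each of the following, the condition is required for all pmp actions
$\Gamma\cc(X,\mu)$ and all $f\in\cL^p(X)$.
\begin{enumerate}
\item $\zeta$ is \emph{pointwise convergent in $\cL^p$} if $\pi_X(\zeta_i)f$
has a limit almost everywhere as $i\to\infty$. It is \emph{pointwise ergodic
in $\cL^p$} if that limit is $\EE[f|\Gamma]$.
\item $\zeta$ satisfies the \emph{$\cL^p$ maximal inequality} if
$\|\MM[f|\zeta]\|_p\le C\|f\|_{\cL^p}$, with $C$ independent of the action and
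of $f$.
\end{enumerate}
\end{defn}

Bowen and Nevo developed a way of producing such families that does not
require $\Gamma$ to be amenable. It was introduced for free groups in
\cite{BN1}, extended in \cite{BN2}, given its general form in \cite{BN3}, and
applied to hyperbolic groups in \cite{BN4}. Our purpose is to give a short
proof of the general theorem, \cite[Theorem 3.1]{BN3}. It is Theorem
\ref{thm:main} below, and its proof is \S\ref{sec:proof}.

\subsection{From leafwise averages to averages on the group}

\subsubsection{The construction}
One starts with an equivalence relation on a probability space $(B,\nu)$,
probability measures on its classes, and a cocycle into $\Gamma$. A function
$f$ on a $\Gamma$-space $X$ then has leafwise averages $A_i(b,x)$ on
$B\times X$. Integrating out $b$ gives an average $\pi_X(\zeta_i)f(x)$ over the
group. The theorem says that maximal inequalities and almost everywhere
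convergence survive this integration.

\subsubsection{The earlier proof}
The argument in \cite[\S3.2]{BN3}, which follows \cite{BN2}, extends the
operators $\pi_X(\zeta_i)$ to all of $L^p(B\times X)$ and proves a maximal
inequality for the extensions. It then reduces to ergodic actions and proves
convergence for bounded functions. For a general function it subtracts the
conditional expectation, approximates the remainder by bounded functions of
conditional expectation zero, and controls the error by the maximal
inequality. The $L\log L$ case needs a second run of the argument. The passage
through bounded functions and the Banach principle recurs in the later work
\cite[\S3]{BN5}, and we know of no proof of the theorem that avoids it.

\subsubsection{Fixing the point first}
We fix $x\in X$ and look at $A_i(\cdot,x)$ as an element of $L^p(B)$. For
almost every $x$ the leafwise maximal function belongs to $L^p(B)$, and it
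dominates all these elements. So they converge in the \emph{norm} of $L^p(B)$.
The group average at $x$ is the value on $A_i(\cdot,x)$ of a fixed bounded
linear functional, so it converges too.

Only the given function $f$ is ever averaged, and the extension, the ergodic
reduction and the approximation all disappear. Norm convergence also allows
the density on $B$ to vary with $i$ (Corollary \ref{cor:uniform}).

The formula for the group average and the use of H\"older's inequality are
those of \cite{BN3}. Using a maximal function as the dominating function is a
classical device. It is how dominated convergence for conditional expectations
\cite[p.~23]{Do} enters Rota's theorem \cite{Ro}, on which Bufetov's ergodic
theorem for free groups \cite{Bu} rests. Our observation is that this device
alone proves the theorem of Bowen and Nevo.

\subsubsection{The Maharam extension}
Identifying the limit requires a weak mixing hypothesis on the cocycle. The
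second main result of \cite{BN3}, its Theorem 5.1, verifies this hypothesis for
weakly mixing actions of type $III_1$ and stable type $III_\lambda$. That proof
uses Mackey's point realization theorem, the description of the associated flow
in \cite{FM}, and a disintegration over the flow. The case of type
$III_\lambda$ is a separate result, \cite[Corollary 5.4]{BN2}. Theorem
\ref{thm:maharam} below contains both and assumes nothing about the type. Its
proof needs only that invariant functions are periodic, a classical fact which
we prove in a paragraph.

\medskip
{\bf Organization}. Definitions are collected in \S\ref{sec:mer}, and the main
theorem is proved in \S\ref{sec:main}. The periodicity lemma is in
\S\ref{sec:ratio} and the weak mixing criterion is in \S\ref{sec:stable};
neither is needed for the main theorem. An example is given in
\S\ref{sec:example}.

\section{Measured equivalence relations}\label{sec:mer}

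Let $\cR$ be a Borel equivalence relation with countable classes on $(B,\nu)$,
preserving $\nu$. Let $\alpha:\cR\to\Gamma$ be a Borel cocycle, so that
$\alpha(a,b)\alpha(b,c)=\alpha(a,c)$. As usual, we discard an invariant null
set so that such identities hold everywhere. Measures are completed. In
particular the supremum over $\II$ of a jointly Borel family of functions is
measurable, since its superlevel sets are analytic.

\subsection{Leafwise averages}

A \emph{leafwise family} $\Omega=\{\omega_i\}_{i\in\II}$ consists of functions
$\omega_i:\cR\to[0,1]$, jointly Borel in all variables, such that
$\sum_c\omega_i(c,b)=1$ for each $b$. Sums over $c$ run through the class of
$b$. A pmp action $\Gamma\cc(X,\mu)$ gives a relation $\cR_\alpha$ on
$B\times X$, in which the class of $(b,x)$ consists of the points
$(c,\alpha(b,c)^{-1}x)$. For $F$ on $B\times X$ put
\begin{equation}\label{eq:average}
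\sA[F|\omega_i](b,x)=\sum_c\omega_i(c,b)\,F\big(c,\alpha(b,c)^{-1}x\big),
\qquad
\MM[F|\Omega]=\sup_{i\in\II}\sA\big[|F|\,\big|\,\omega_i\big].
\end{equation}
Let $\EE[F|\cR_\alpha]$ be the conditional expectation on the
$\cR_\alpha$-saturated sets. Functions on $X$ are also regarded as functions on
$B\times X$.

\begin{defn}\label{def:leafwise}
In each of the following, the condition is required for all pmp actions of
$\Gamma$, with constants independent of the action.
\begin{enumerate}
\item $\Omega$ is \emph{pointwise ergodic in $L^p$} if
$\sA[F|\omega_i]\to\EE[F|\cR_\alpha]$ a.e.\ for all $F\in L^p(B\times X)$.
\item $\Omega$ satisfies the \emph{strong $L^p$ maximal inequality} if
$\|\MM[F|\Omega]\|_p\le C_p\|F\|_p$ for all $F\in L^p(B\times X)$.
\item $\Omega$ satisfies the \emph{weak $(1,1)$ maximal inequality} if
$(\nu\times\mu)\{\MM[F|\Omega]\ge t\}\le C\|F\|_1/t$ for all
$F\in L^1(B\times X)$ and $t>0$.
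\end{enumerate}
\end{defn}

In \cite{BN3} these conditions are imposed for every cocycle into the
automorphism group of $(X,\mu)$, so the hypotheses there imply ours. For
completeness we recall the argument of Wiener \cite{Wi} that leads from the weak
inequality to $L\log L$.

\begin{lem}\label{lem:wiener}
The weak $(1,1)$ maximal inequality implies
$\|\MM[F|\Omega]\|_1\le(2+2C)\|F\|_{L\log L}$.
\end{lem}

\begin{proof}
Since $\MM[F|\Omega]\le t/2+\MM[F1_{\{|F|>t/2\}}|\Omega]$, the set
$\{\MM[F|\Omega]>t\}$ has measure at most $\frac{2C}{t}\int_{\{|F|>t/2\}}|F|$.
Use this bound for $t>2$ and the bound $1$ for $t\le2$. Integrating in $t$
gives
\[
\|\MM[F|\Omega]\|_1\le2+2C\int|F|\log^+|F|.
\]
Apply this to $F/s$ and let $s$ decrease to $\|F\|_{L\log L}$.
\end{proof}

\subsection{Weak mixing relative to a compact group}

Let $K$ be a compact group with Haar probability measure $dk$, acting
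measurably and nonsingularly on $(B,\nu)$.

\begin{defn}
The action of $K$ has \emph{uniformly bounded Radon--Nikodym derivatives} if
$\frac{d\nu\circ k}{d\nu}(b)\le C_K$ for some constant $C_K$ and a.e.\ $(k,b)$.
\end{defn}

In that case $\int\nu(k^{-1}E)\,dk=\int\nu(kE)\,dk\le C_K\nu(E)$ for every
Borel set $E$. Equivalently,
\begin{equation}\label{eq:RN}
\int_B\int_K u(kb)\,dk\,d\nu(b)\le C_K\int_B u\,d\nu\qquad\text{for all }u\ge0.
\end{equation}

\begin{defn}\label{def:wm}
The cocycle $\alpha$ is \emph{weakly mixing relative to $K$} if, for every pmp
action $\Gamma\cc(X,\mu)$ and every $f\in L^1(X)$,
\[
\int_K\EE[f|\cR_\alpha](kb,x)\,dk=\EE[f|\Gamma](x)\qquad\text{for a.e. }(b,x).
\]
\end{defn}

\section{Construction of ergodic averages}\label{sec:main}

\subsection{Statement of Theorem \ref{thm:main}}

\begin{thm}[Bowen--Nevo]\label{thm:main}
Let $(B,\nu,\cR)$, $\alpha$ and $\Omega$ be as in \S\ref{sec:mer}, and let a
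compact group $K$ act on $(B,\nu)$ with uniformly bounded Radon--Nikodym
derivatives. Let $1\le p<\infty$ and $\frac1p+\frac1q=1$. For a probability
density $\psi\in L^q(B,\nu)$ define probability measures on $\Gamma$ by
\begin{equation}\label{eq:zeta}
\zeta_i(\gamma)=\zeta_i^\psi(\gamma)
=\int_B\int_K\ \sum_{c:\ \alpha(kb,c)=\gamma}\omega_i(c,kb)\,\psi(b)\,dk\,d\nu(b).
\end{equation}
Assume that $\Omega$ satisfies the strong $L^p$ maximal inequality if $p>1$,
and the weak $(1,1)$ maximal inequality if $p=1$. Recall that $\cL^p$ means
$L^p$ in the first case and $L\log L$ in the second.
\begin{enumerate}
\item The family $\zeta$ satisfies the $\cL^p$ maximal inequality.
\item If $\Omega$ is pointwise ergodic in $L^p$, then $\zeta$ is pointwise
convergent in $\cL^p$.
\item If moreover $\alpha$ is weakly mixing relative to $K$, then $\zeta$ is
pointwise ergodic in $\cL^p$.
\end{enumerate}
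\end{thm}

\begin{remark}
Our notation departs from the arXiv text of \cite{BN3} in three places.
\begin{enumerate}
\item[(a)] The cocycle in the definition of $\zeta_i$ is evaluated there at $b$
rather than $kb$. Since $c$ lies in the class of $kb$, the latter is meant, and
it is what the proof there uses.
\item[(b)] The two arguments of $\alpha$ appear there in the opposite order in
both \eqref{eq:average} and \eqref{eq:zeta}. Our order keeps the averages
inside the $\cR_\alpha$-classes. The proof below is the same for either order.
\item[(c)] The $L\log L$ inequality is written there with $\int|f|\log^+|f|$ on
the right. This vanishes for $f=1$, so one must use a norm, as we do, or
equivalently allow an additive constant.
\end{enumerate}
\end{remark}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:proof}

For $u\in L^p(B)$ let
\[
\Lambda(u)=\int_B\int_K u(kb)\,\psi(b)\,dk\,d\nu(b).
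\]
By H\"older's inequality and \eqref{eq:RN}, $\Lambda$ is a positive linear
functional on $L^p(B)$ of norm at most $D=C_K^{1/p}\|\psi\|_q$.

Fix a pmp action and $f\in\cL^p(X)$. For $x\in X$ consider the functions on $B$
\[
A_i^x=\sA[f|\omega_i](\cdot,x),\qquad
M^x=\MM[f|\Omega](\cdot,x),\qquad
H^x=\EE[f|\cR_\alpha](\cdot,x).
\]
By hypothesis, together with Lemma \ref{lem:wiener} if $p=1$, there is a
constant $C'$ depending on neither the action nor $f$ such that
\begin{equation}\label{eq:fibres}
\Big(\int_X\|M^x\|_p^p\,d\mu(x)\Big)^{1/p}=\|\MM[f|\Omega]\|_p\le C'\|f\|_{\cL^p}.
\end{equation}
Hence $M^x\in L^p(B)$ for a.e.\ $x$. For such $x$, multiplying \eqref{eq:zeta}
by $f(\gamma^{-1}x)$ and summing over $\gamma$ gives
\begin{equation}\label{eq:identity}
\pi_X(\zeta_i)f(x)=\Lambda(A_i^x)\qquad\text{for all }i\in\II.
\end{equation}
The sum may be taken inside the integral, because the same computation for
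$|f|$ gives a value at most $\Lambda(M^x)<\infty$.

\smallskip
(1) The bound just noted says that
$\MM[f|\zeta](x)\le\Lambda(M^x)\le D\|M^x\|_p$. By \eqref{eq:fibres},
$\|\MM[f|\zeta]\|_p\le DC'\|f\|_{\cL^p}$.

\smallskip
(2) By Fubini's theorem, for a.e.\ $x$ we have $A_i^x\to H^x$ almost everywhere
on $B$. Also $|A_i^x|\le M^x\in L^p(B)$. Fix such an $x$. Dominated
convergence, applied along an arbitrary sequence of indices tending to
infinity, gives
\begin{equation}\label{eq:norm}
\|A_i^x-H^x\|_{L^p(B)}\longrightarrow0.
\end{equation}
By \eqref{eq:identity}, $\pi_X(\zeta_i)f(x)\to\Lambda(H^x)$.

\smallskip
(3) For a.e.\ $x$, Definition \ref{def:wm} gives
$\int_KH^x(kb)\,dk=\EE[f|\Gamma](x)$ for a.e.\ $b$. Since
$\int\psi\,d\nu=1$, we get $\Lambda(H^x)=\EE[f|\Gamma](x)$. \qed

\subsection{Varying the density}

\begin{cor}\label{cor:uniform}
Under the hypotheses of Theorem \ref{thm:main}(3), let $\{\psi_i\}_{i\in\II}$
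be any probability densities with $\sup_i\|\psi_i\|_q<\infty$. Then
$\{\zeta_i^{\psi_i}\}_{i\in\II}$ is pointwise ergodic in $\cL^p$.
\end{cor}

\begin{proof}
None of the null sets excluded above depends on $\psi$. So for a.e.\ $x$ and
all $i$,
\[
\big|\pi_X(\zeta_i^{\psi_i})f(x)-\EE[f|\Gamma](x)\big|
\le C_K^{1/p}\,\|\psi_i\|_q\,\|A_i^x-H^x\|_p,
\]
and \eqref{eq:norm} applies.
\end{proof}

\section{Nonsingular actions}\label{sec:ratio}

\subsection{The ratio set and the stable ratio set}

For a nonsingular action $\Gamma\cc(Z,m)$ on a probability space, put
$R(g,z)=\log\frac{dm\circ g}{dm}(z)$. We may assume that $R$ is Borel and
satisfies the cocycle identity everywhere. A number $e^s$, $s\in\RR$, lies in
the \emph{ratio set} if for every set $A$ of positive measure and every
$\epsilon>0$ there is $g\ne e$ with
\[
m\{z\in A:\ gz\in A,\ |R(g,z)-s|<\epsilon\}>0.
\]

A nonsingular action $\Gamma\cc(B,\nu)$ is \emph{weakly mixing} if
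$\Gamma\cc(B\times X,\nu\times\mu)$ is ergodic for every ergodic pmp action
$\Gamma\cc(X,\mu)$. Its \emph{stable ratio set} consists of the numbers lying
in the ratio sets of all these products. If the stable type is $III_\lambda$
with $0<\lambda<1$, this set contains $\lambda$. If the stable type is $III_1$,
it contains every positive number. We use nothing else about stable type.

\subsection{Maharam extensions and their periods}\label{sec:periods}

Let $L$ be $\RR$ or $\ell\ZZ$ with $\ell>0$, and suppose that $R$ takes values
in $L$. Let $dt$ be Lebesgue measure in the first case and $\ell$ times
counting measure in the second. The \emph{Maharam extension} is the action
\[
g(z,t)=(gz,\,t-R(g,z))
\]
on $Z\times L$. It preserves $m\times e^t\,dt$. The next lemma is one direction
of the classical identification of essential values with periods; see
\cite[\S5]{Sc} and \cite[\S8]{FM}.

\begin{lem}\label{lem:period}
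Let $s\in L$ and suppose that $e^s$ lies in the ratio set. If
$F:Z\times L\to[-1,1]$ is Borel and $\Gamma$-invariant, then $F(z,t+s)=F(z,t)$
for a.e.\ $(z,t)$.
\end{lem}

\begin{proof}
Let $J$ be the intersection of $L$ with a bounded interval having rational
endpoints, and put $h(z)=\int_JF(z,t)\,dt$ and $h'(z)=\int_JF(z,t+s)\,dt$.
Invariance says that $F(gz,t)=F(z,t+R(g,z))$. Comparing integrals over two
translates of $J$, we get
\[
|h(gz)-h'(z)|\le2\,|R(g,z)-s|.
\]
Suppose $h\ne h'$ with positive probability. Then there are $\epsilon>0$ and a
set $A$ of positive measure on which $|h-h'|>3\epsilon$ and the oscillation of
$h$ is less than $\epsilon$. Choose $z\in A$ and $g$ with $gz\in A$ and
$|R(g,z)-s|<\epsilon$. Then
\[
|h(z)-h'(z)|\le|h(z)-h(gz)|+|h(gz)-h'(z)|<3\epsilon,
\]
a contradiction. So for a.e.\ $z$ the functions $F(z,\cdot)$ and
$F(z,\cdot+s)$ have the same integral over each of the countably many sets
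$J$. They therefore agree almost everywhere.
\end{proof}

\section{The stable ratio set and relative weak mixing}\label{sec:stable}

\subsection{Statement of Theorem \ref{thm:maharam}}

Let $\Gamma\cc(B,\nu)$ be nonsingular and essentially free, with $R$ and $L$ as
in \S\ref{sec:periods}. Fix a positive $T\in L$ and put $I=L\cap[0,T)$. Let
$\theta$ be the probability measure on $I$ proportional to $e^t\,dt$. Let $\cR$
be the restriction to $(B\times I,\nu\times\theta)$ of the orbit relation of
the Maharam extension, with cocycle $\alpha(gy,y)=g$. The compact group
$K=L/T\ZZ$ acts on $B\times I$ by adding to the second coordinate modulo $T$.
Its Radon--Nikodym derivatives are at most $e^T$.

\begin{thm}\label{thm:maharam}
If $\Gamma\cc(B,\nu)$ is weakly mixing and $e^{-T}$ lies in its stable ratio
set, then $\alpha$ is weakly mixing relative to $K$.
\end{thm}

Taking $L=\RR$ and $T=-\log\lambda$ gives \cite[Theorem 5.1]{BN3}, without the
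assumption of type $III_1$. Taking $\ell=-\log\lambda$, $L=\ell\ZZ$ and
$T=N\ell$ gives the discrete version for stable type $III_{\lambda^N}$, stated
in \cite[Theorem 5.2]{BN3}.

\subsection{Proof of Theorem \ref{thm:maharam}}

Fix a pmp action $\Gamma\cc(X,\mu)$, which we may take to be Borel. After
reordering coordinates, $\cR_\alpha$ is the restriction to $B\times X\times I$
of the orbit relation of
\[
g(b,x,t)=(gb,\,gx,\,t-R(g,b))
\]
on $B\times X\times L$. For $f\in L^1(X)$ put $H=\EE[f|\cR_\alpha]$ and
\[
\bar H(b,x)=\frac1T\int_IH(b,x,t)\,dt.
\]
This is the average of $H$ over $K$, so we must show that
$\bar H(b,x)=\EE[f|\Gamma](x)$ a.e. Both sides are bounded linear operators
from $L^1(X)$ to $L^1(B\times X)$, since $dt/T\le e^T\,d\theta$. We may thus
assume $|f|\le1$.

Choose $H$ Borel, bounded by $1$, and constant on $\cR_\alpha$-classes. Extend
it to $B\times X\times L$ so that it is constant on $\Gamma$-orbits, with value
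$0$ on orbits that miss $B\times X\times I$. The extension is Borel because
$\Gamma$ is countable. Put $\phi(x)=\int_B\bar H(b,x)\,d\nu(b)$.

\medskip\noindent
\emph{Step 1: $\bar H(b,x)=\phi(x)$ a.e., and $\phi$ is invariant.}
Let $\mu'$ be any ergodic invariant probability measure on $X$. Apply Lemma
\ref{lem:period} to $(B\times X,\nu\times\mu')$ with $s=-T$. For
$\nu\times\mu'$-a.e.\ $(b,x)$, the function $H(b,x,\cdot)$ has period $T$
modulo null sets, so it has the same integral over all translates of $I$.
Hence
\[
\bar H(gb,gx)=\frac1T\int_IH\big(b,x,t+R(g,b)\big)\,dt=\bar H(b,x).
\]
By weak mixing, $\bar H$ is constant $\nu\times\mu'$-a.e. In particular the
Borel conditions $\bar H(b,x)=\phi(x)$ and $\phi(gx)=\phi(x)$ hold
$\nu\times\mu'$-a.e. By the ergodic decomposition theorem \cite{Va}, $\mu$ is
an integral of ergodic invariant probability measures. So both conditions hold
$\nu\times\mu$-a.e.

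\medskip\noindent
\emph{Step 2: $\phi=\EE[f|\Gamma]$.}
Let $U\subset X$ be an invariant Borel set, and put
\[
a=\int_Uf\,d\mu,\qquad h(b,t)=\int_UH(b,x,t)\,d\mu(x)\quad\text{on }B\times I.
\]
Since $H$, $U$ and $\mu$ are invariant, $h$ is constant on $\cR$-classes. If
$E\subset B\times I$ is $\cR$-saturated, then $\{(b,x,t):(b,t)\in E,\ x\in U\}$
is $\cR_\alpha$-saturated, so $H$ and $f$ have the same integral over it. That
is,
\[
\int_E(h-a)\,d(\nu\times\theta)=0.
\]
Taking $E=\{h>a\}$ and $E=\{h<a\}$ shows that $h=a$ a.e. As $\theta$ is
equivalent to $dt$ on $I$,
\[
\int_U\phi\,d\mu=\frac1T\int_B\int_Ih(b,t)\,dt\,d\nu(b)=\int_Uf\,d\mu.
\]
Since $\phi$ is invariant and $U$ was arbitrary, $\phi=\EE[f|\Gamma]$. \qed

\section{An example: the free group}\label{sec:example}

We illustrate the freedom provided by Corollary \ref{cor:uniform}. Let $\FF$ be
free of rank $r\ge2$. Let $S_n$ be the set of reduced words of length $n$, and
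$\FF^2$ the subgroup of words of even length. The boundary $\partial\FF$ is the
space of infinite reduced words $b=b_1b_2\cdots$. It carries the measure $\nu$
giving mass $|S_n|^{-1}$ to each cylinder of length $n$. For this example only,
we take the following facts from \cite[\S6.2.1]{BN3}, where they are derived
from \cite{BN1}.
\begin{itemize}
\item The action $\FF^2\cc(\partial\FF,\nu)$ is essentially free, weakly
mixing, and of stable type $III_{(2r-1)^{-2}}$. Its cocycle $R$ takes values in
$\ell\ZZ$, where $\ell=2\log(2r-1)$.
\item The relation induced on $\partial\FF\times\{0\}$ by the Maharam extension
is the tail relation. Let $\omega_n(\cdot,b)$ be uniform on the points $c$ with
$c_n\ne b_n$ and $c_j=b_j$ for $j>n$. Then $\{\omega_n\}$ is pointwise ergodic
in $L^1$ and satisfies the weak $(1,1)$ maximal inequality.
\end{itemize}

\begin{cor}
Let $E_n\subset S_n$ be arbitrary sets with $\inf_n|E_n|/|S_n|>0$. Let $W_n$ be
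the set of words in $S_{2n}$ whose first half lies in $E_n$. For every pmp
action $\FF\cc(X,\mu)$ and every $f\in L\log L(X)$,
\[
\frac1{|W_n|}\sum_{g\in W_n}f(g^{-1}x)\longrightarrow\EE[f|\FF^2](x)
\qquad\text{for a.e. }x.
\]
\end{cor}

\begin{proof}
Theorem \ref{thm:maharam} applies to $\Gamma=\FF^2$ with $T=\ell$, and then $K$
is trivial. Let $\psi_n$ be the normalized indicator function of
$\{b:b_1\cdots b_n\in E_n\}$. These densities are bounded in $L^\infty$, so by
Corollary \ref{cor:uniform} it suffices to check that $\zeta_n^{\psi_n}$ is
uniform on $W_n$.

When $\omega_n(c,b)>0$, its value is $(2r-2)^{-1}(2r-1)^{1-n}$, and
$\alpha(b,c)=b_1\cdots b_nc_n^{-1}\cdots c_1^{-1}$ is a reduced word. A given
$g=g_1\cdots g_{2n}\in S_{2n}$ arises in this way exactly when $b$ begins with
$g_1\cdots g_n$ and $b_{n+1}\notin\{g_n^{-1},g_{n+1}\}$, and then from a unique
$c$. The measure of this set of points $b$ does not depend on $g$. So
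$\zeta_n^{\psi_n}$ is constant on $W_n$ and vanishes elsewhere.
\end{proof}

For $E_n=S_n$ this is Bufetov's theorem \cite{Bu}. The averages in
\cite[\S1.1]{BN1} may be weighted according to the whole word, but the
associated boundary densities are required to converge. Here the sets $E_n$
need bear no relation to one another.

\end{document}
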